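\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Ht}{\widetilde H}
\newcommand{\area}{\mathsf{area}}
\newcommand{\pmaj}{\mathsf{pmaj}}
\newcommand{\del}{\mathsf{delay}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\exch}{\mathsf{exch}}
\newcommand{\LDyck}{\mathsf{LDyck}}
\newcommand{\sI}{\mathsf I}
\newcommand{\sX}{\mathsf X}
\newcommand{\sC}{\mathsf C}
\newcommand{\sT}{\mathsf T}
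\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\title{Slow release and a $q,t$-formula for the super nabla operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use the slow-release $\pmaj$ statistic of D'Adderio and Sgubin to give a combinatorial formula for $\nabla^{k-1}\nabla_*e_n$ ($k\geq1$), where $\nabla_*$ is the super nabla operator, with neither $q$ nor $t$ specialized. We do the same for $\nabla^{k-1}\Theta_{e_\lambda}e_1$. Both formulas are cancellation-free in $q-1$ and $t$. As a corollary we prove the $e$-positivity conjectured by Iraci and Romero in the case of $\Xi e_\lambda$, and more generally of $\nabla^{k-1}\Xi e_\lambda$. The proofs rest on a sandpile model whose grains are vectors over a finite field. This model also gives a counting interpretation of every monomial coefficient of every power $\nabla_*^ke_n$.
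\end{abstract}

\maketitle

\section{Introduction}

The shuffle theorem of Carlsson and Mellit~\cite{CM18} expands $\nabla e_n$ as a sum over labelled Dyck paths weighted by two statistics. Bergeron, Haglund, Iraci and Romero~\cite{BHIR} observed that $\nabla$ and the Delta operators are all shadows of a single operator, the \emph{super nabla}, which acts on modified Macdonald polynomials by
\[
\nabla_*\Ht_\mu=\Ht_\mu[X]\,\Ht_\mu[Y].
\]
The function $\nabla_*e_n$ already contains $\nabla e_n$ and all the $\Delta_{e_j}e_n$. Its coefficient of $m_\lambda[X]$ is the function $\Xi e_\lambda$ of Iraci and Romero~\cite{IR}, a close relative of the function $\Theta_{e_\lambda}e_1$ attached to tiered trees in~\cite{DILRV}.

To our knowledge, the combinatorial formulas available for these functions require one parameter to be specialized. At $t=1$ there are expansions of $\nabla_*^ke_n$ in~\cite{BHIR}, of $\Delta_{m_\gamma}\Xi e_\lambda$ and $\Delta_{m_\gamma}\Xi s_\lambda$ in~\cite{IR}, and of $\Theta_{e_\lambda}e_1$ into LLT polynomials in~\cite{HT}. The results of~\cite{DIIP} write $\Theta_{e_\lambda}e_1$ in terms of Negu\c{t} operators, and give an $e$-positive expansion at $q=1$. The problem we address is to find a formula that keeps both $q$ and $t$. Iraci and Romero propose that parking functions should still govern the $e$-expansion in that case, and they conjecture its positivity. Here positivity is meant after the substitution $q=1+u$, as for vertical strip LLT polynomials~\cite{GHQR,D20,AS}.

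\smallskip

Recently D'Adderio and Sgubin~\cite{DS} gave a direct definition of the $\pmaj$ of Loehr and Remmel~\cite{LR} in the $n\times kn$ grid. Their idea comes from the sandpile model: the vertices are visited cyclically, and an unstable vertex topples slowly, sending one of its $k$ grains to each neighbour at each visit. We apply this idea to linear algebra. A vertex becomes a vector $u$, its grains become the images $A_0u,\dots,A_{k-1}u$ under $k$ matrices, and new vertices become unstable when a grain leaves the span of the old ones.

\medskip

Our first result attaches to each labelled Dyck path $D$ an explicit symmetric function $\Psi_D$, whose $e$-coefficients lie in $\N[q-1]$, in such a way that
\[
\nabla^{k-1}\nabla_*e_n=\sum_{D\in\LDyck_{n,kn}}t^{\pmaj(D)}\,x^D\,\Psi_D[Y].
\]
A subset of the same terms gives $\nabla^{k-1}\Theta_{e_\lambda}e_1$ (Theorem~\ref{thm:main}). It follows that $\nabla^{k-1}\Xi F$ is $e$-positive at $q=1+u$ whenever $F$ is a product of ribbon Schur functions, for instance $F=e_\lambda$ (Corollary~\ref{cor:epos}).

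Our second result concerns all powers of $\nabla_*$. When $q$ is a large enough prime power, each monomial coefficient of $\nabla_*^{k-1}e_n$ counts matrices and flags over $\F_q$, up to a power of $q$, and $t$ records the $\pmaj$ (Theorem~\ref{thm:powers}).

We do not prove the conjecture of~\cite{IR} for arbitrary $\Delta_{m_\gamma}$: powers of $\nabla$ are the case $\gamma=((k-1)^n)$. Among the $\Xi s_\lambda$ we only reach hooks. Nor do we construct a $\mathsf{dinv}$ statistic: our formula is positive in $q-1$, but not term by term in $q$.

\smallskip

The main external input is Mellit's count of parabolic bundles with a nilpotent endomorphism~\cite{Mel}. The idea of evaluating that count on split bundles over $\mathbb P^1$ is due to Mellit, and was used for $\nabla^k$ by Carlsson and Mellit~\cite{CM20}. Our cells $C_D$ are variants of Reineke's cells in noncommutative Hilbert schemes~\cite{Rei}. The relations in Section~\ref{sec:average} are finite field forms of relations in the Dyck path algebra of~\cite{CM18}, which D'Adderio~\cite{D20} used to prove $e$-positivity. See~\cite{Ram} for another link between partial linear maps and symmetric functions.

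\medskip

In Section~\ref{sec:paths} we fix the notation and recall the slow release. In Section~\ref{sec:psi} we define $\Psi_D$, state the main theorem and show that $\Psi_D$ is $e$-positive. In Section~\ref{sec:sand} we introduce the linear sandpile model, and in Section~\ref{sec:average} we identify $\Psi_D$ with an average over its configurations. In Section~\ref{sec:fourier} we take a Fourier transform, which in Section~\ref{sec:bundles} we compare with Mellit's count. The applications to symmetric functions are in Section~\ref{sec:appl}.

\section{Labelled Dyck paths and symmetric functions}\label{sec:paths}

Fix integers $n,k\geq1$.

\begin{definition}
A \emph{labelled Dyck path} $D\in\LDyck_{n,kn}$ consists of $n$ \emph{rows}, where row $i$ has a \emph{column} $f_i$ and a positive integer \emph{label} $\ell_i$. We require $1=f_1\leq\dots\leq f_n$ and $f_i\leq k(i-1)+1$, and that $\ell_i<\ell_{i+1}$ whenever $f_i=f_{i+1}$. We set
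\[
\area(D):=\sum_i\big(k(i-1)+1-f_i\big),\qquad x^D:=\prod_ix_{\ell_i},
\]
and we say that $D$ has \emph{content} $\lambda$ if $x^D=x^\lambda$.
\end{definition}

If $N_m$ is the number of rows with $f_i\leq m$, then
\begin{equation}\label{eq:area}
\sum_{m=1}^{kn}N_m=\sum_i(kn+1-f_i)=\area(D)+k\binom{n+1}2.
\end{equation}

\subsection{The statistic $\pmaj$}
Order the rows by setting $i\succ i'$ if $\ell_i>\ell_{i'}$, or if $\ell_i=\ell_{i'}$ and $i<i'$.

\begin{definition}\label{def:pmaj}
The \emph{slow release} of $D$ proceeds in rounds $0,1,2,\dots$. Each round visits the rows in decreasing order for $\succ$. If $m-1$ releases have been made when row $i$ is visited, then this row makes release number $m$, provided that $f_i\leq m$ and that it has made fewer than $k$ releases. Let $p_i$ be the round of the first release of row $i$, and set $\pmaj(D):=\sum_ip_i$.
\end{definition}

For distinct labels this is the statistic of~\cite{DS}. The bounds on the $f_i$ guarantee that no round is empty until all $kn$ releases are made. Row $i$ releases in the rounds $p_i+j$ with $0\leq j<k$, and we write $m(i,j)$ for the number of that release. Sorting the rows by $m(i,j)$ gives the same order for every $j$. We call it the \emph{release order}.

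\subsection{Macdonald polynomials}
We use the standard notation of~\cite{Hag,BHIR}. Thus $M=(1-q)(1-t)$, and $w_\mu=\prod(q^a-t^{l+1})(t^l-q^{a+1})$ is a product over the cells of $\mu\vdash n$, with arm $a$ and leg $l$. If $\mathsf p_n$ is the power sum, then
\begin{gather}
\langle\Ht_\mu,h_{n-1}h_1\rangle=B_\mu=\sum_{(i,j)\in\mu}q^it^j,\qquad
\langle\Ht_\mu,e_n\rangle=T_\mu=\prod_{(i,j)\in\mu}q^it^j,\notag\\
\langle\Ht_\mu,\mathsf p_n\rangle=\Pi_\mu=\prod_{(0,0)\neq(i,j)\in\mu}(1-q^it^j).\label{eq:pairings}
\end{gather}
We have $\nabla\Ht_\mu=T_\mu\Ht_\mu$. By the Cauchy identity (cf.~\cite[Section~3]{BHIR}), the functions we study are
\begin{gather*}
\nabla_*^{k-1}e_n=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\prod_{r=1}^k\Ht_\mu[Y_r],\qquad
\Xi F=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\langle\Ht_\mu,\omega F\rangle\Ht_\mu,\\
\Theta_{e_\alpha}e_1=\sum_{\mu\vdash n}\frac{M\Pi_\mu}{w_\mu}\langle\Ht_\mu,h_\alpha h_1\rangle\Ht_\mu\qquad(|\alpha|=n-1).
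\end{gather*}

\section{The symmetric function $\Psi_D$}\label{sec:psi}

A \emph{queue} is a finite list of positive integers. We modify queues with the help of an extra integer $c$, the \emph{carrier}. When the carrier \emph{meets} an integer $b\geq c$, nothing happens. When it meets an integer $b<c$, we count one \emph{test}, and we choose whether or not to \emph{exchange} the values of $b$ and $c$.

\begin{definition}\label{def:steps}
There are three kinds of steps. In the last two, the queue is $(a,b_1,\dots,b_{r-1})$.
\begin{itemize}
\item The \emph{insertion} $\sI_j$ inserts an entry $1$ in position $j$.
\item The \emph{extension} $\sX_j$, for $1\leq j\leq r$, removes $a$ and sets $c:=a+1$. The carrier meets $b_{r-1},b_{r-2},\dots,b_j$ in this order, and is then inserted in position $j$.
\item The \emph{closing} $\sC$ sets $c:=a$, $\beta_l:=b_l$ and $\rho_l:=0$, and repeats the following sweep until all $\beta_l$ vanish. For $l=r-1,\dots,1$, if $\beta_l>0$, decrease $\beta_l$ by $1$, increase $\rho_l$ by $1$, and then let the carrier meet $\beta_l$. The new queue is $(\rho_1,\dots,\rho_{r-1})$, and the final value $c\geq0$ is the \emph{output}.
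\end{itemize}
\end{definition}

\begin{definition}\label{def:psi}
The \emph{word} of $D\in\LDyck_{n,kn}$ is the following sequence of steps. Throughout, the positions of the queue correspond, in release order, to the rows that have been added and have not made their last release. First insert the rows of column $1$. Then, for $m=1,\dots,kn$, write $m=m(i,j)$ and let $J$ be the set of rows in column $m+1$.
\begin{enumerate}[label=\roman*)]
\item If $j<k-1$, insert the rows of $J$.
\item If $j=k-1$ and $J=\varnothing$, remove row $i$, which is in first position, by a closing.
\item If $j=k-1$ and $J\neq\varnothing$, use an extension to remove row $i$ and add the row of $J$ that is last in release order. Then insert the other rows of $J$.
\end{enumerate}
A \emph{history} $h$ of $D$ is an execution of this word on the empty queue, with a choice at every test. Let $\test(h)$ and $\exch(h)$ count its tests and exchanges, and let $\eta(h)$ be the partition formed by its nonzero outputs. We set
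\[
\Psi_D:=\sum_h q^{\area(D)-\test(h)}(q-1)^{\exch(h)}e_{\eta(h)}.
\]
\end{definition}

\begin{example}
Let $k=1$, with columns $(1,1,2)$ and labels $(1,3,2)$. The release order is $2,3,1$, and we have $\area(D)=2$ and $\pmaj(D)=0$. Two insertions give the queue $(1,1)$, and the word continues with $\sX_1,\sC,\sC$. The extension makes one test, and gives $(2,1)$ without exchange and $(1,2)$ with exchange. In both cases the first closing makes one test, and we end with $\eta=(2,1)$ without exchange and $\eta=(3)$ with exchange. Hence $\Psi_D=q\big(e_2e_1+(q-1)e_3\big)$.
\end{example}

Call $D$ \emph{rooted} if its largest label occurs exactly once and is the only label in column $1$. We can now state our main result.

\begin{theorem}\label{thm:main}
For all $n,k\geq1$,
\[
\nabla^{k-1}\nabla_*e_n=\sum_{D\in\LDyck_{n,kn}}t^{\pmaj(D)}\,x^D\,\Psi_D[Y].
\]
Moreover, for every composition $\alpha$ of $n-1$,
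\[
\nabla^{k-1}\Theta_{e_\alpha}e_1=\sum_{D}t^{\pmaj(D)}\,\Psi_D,
\]
where the sum is over the rooted $D\in\LDyck_{n,kn}$ of content $(\alpha,1)$.
\end{theorem}

For example, let $n=2$ and $k=1$. Columns $(1,1)$ give $\Psi_D=e_1^2+(q-1)e_2$, and columns $(1,2)$ give $\Psi_D=e_2$. So the theorem reads
\[
\nabla_*e_2=e_2\otimes\big(e_1^2+(q-1)e_2\big)+(h_2+te_2)\otimes e_2=s_{11}\otimes s_2+s_2\otimes s_{11}+(q+t)\,s_{11}\otimes s_{11}.
\]

The proof is completed in Section~\ref{sec:appl}. We first check that no negative power of $q$ occurs in $\Psi_D$.

\begin{proposition}\label{prop:tests}
Every history of $D$ satisfies $\test(h)\leq\area(D)$. In particular, the $e$-coefficients of $\Psi_D$ lie in $\N[q-1]$.
\end{proposition}

\begin{proof}
For a queue $b$ put $\delta(b):=\sum_{l<l'}(\min(b_l,b_{l'})-1)$. Insertions do not change $\delta$. We claim that, for an extension or a closing of a queue of length $r$, the number of tests plus the increase of $\delta$ is at most $r-1$.

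The carrier never increases. So an extension makes at most $\#\{l:b_l\leq a\}$ tests, while $\delta$ increases by $\#\{l:b_l>a\}$.

During a closing, consider
\[
P:=\sum_l\min(c,\beta_l)+\sum_{l<l'}\min(\beta_l+\rho_l,\beta_{l'}+\rho_{l'}).
\]
It starts at $\delta(\text{old queue})+\binom r2$ and ends at $\delta(\text{new queue})+\binom{r-1}2$. Moving a unit from $\beta_l$ to $\rho_l$ lowers $P$ by $1$ if a test follows, and leaves it unchanged otherwise. Now suppose that $c$ is exchanged with $\beta_l<c$, and let $g(z):=\min(c,z)-\min(\beta_l,z)$, computed before the exchange. Then $P$ changes by
\[
\sum_{l'\neq l}\big(g(\beta_{l'}+\rho_{l'}-\rho_l)-g(\beta_{l'})\big).
\]
The function $g$ is weakly increasing, and $\rho_{l'}\leq\rho_l$ because $\rho_l$ has grown in every sweep so far. So exchanges do not increase $P$, and the claim follows.

The first and last queues are empty, so $\test(h)\leq\sum(r-1)$, summed over extensions and closings. Let $s(i)$ be the rank of row $i$ in release order. When row $i$ is removed we have $r-1=N_{m(i,k-1)}-s(i)$. All the numbers $N_{m(i,j)}-s(i)$ are nonnegative, and by~\eqref{eq:area} their sum is $\area(D)$.
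\end{proof}

\section{A linear sandpile model}\label{sec:sand}

From now on $q\geq k+2$ is a prime power and $\F=\F_q$. Fix a composition $\lambda=(\lambda_1,\dots,\lambda_L)$ of $n$ and a graded space $V=V_1\oplus\dots\oplus V_L$ with $\dim V_a=\lambda_a$. Let $\pi_a$ be the projection onto $V_a$, and let $\GL_\lambda:=\prod_a\GL(V_a)$. The \emph{times of label $a$} are the numbers in $\epsilon_a+\N$, where $\epsilon_a:=1/(a+1)$.

\begin{definition}\label{def:conf}
A \emph{configuration} is a tuple $A=(v,A_0,\dots,A_{k-1})\in V\times\End(V)^k$. Set $\mathcal F_\tau:=0$ for $\tau\leq0$. For a time $\tau$ of label $a$, let $\mathcal F_\tau$ be the smallest subspace that contains all the earlier ones and satisfies
\[
\pi_av\in\mathcal F_\tau,\qquad \pi_aA_j\mathcal F_{\tau-j}\subseteq\mathcal F_\tau\quad(0\leq j<k).
\]
These subspaces are graded. We call $A$ \emph{recurrent} if $\mathcal F_\tau=V$ for large $\tau$. Its \emph{type} is then the sequence $d$ of the jumps $d_\tau$ of $\dim\mathcal F_\tau$, and $\del(A):=|d|:=\sum_\tau\lfloor\tau\rfloor d_\tau$.
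\end{definition}

\begin{definition}
For $D$ of content $\lambda$, fix a basis $u_1,\dots,u_n$ of $V$ with $u_i\in V_{\ell_i}$. Let $W_m$ be the span of the $u_i$ with $f_i\leq m$, and let $\sigma_m:=\sum_{f_i=m}u_i$. The \emph{cell} $C_D$ is the set of configurations such that
\begin{equation}\label{eq:cell}
v=\sigma_1,\qquad A_ju_i\in\sigma_{m+1}+W_m\quad\text{for }m=m(i,j).
\end{equation}
\end{definition}

By~\eqref{eq:area} we have $|C_D|=q^{\area(D)+k\binom{n+1}2}$. We write $\E$ for the uniform average over a finite set.

\begin{proposition}\label{prop:cells}
For every $\GL_\lambda$-invariant function $g$ on configurations,
\[
\sum_{D\text{ of content }\lambda}q^{\area(D)}t^{\pmaj(D)}\,\E_{C_D}[g]
=\frac{q^{\sum_a\binom{\lambda_a}2-k\binom{n+1}2}}{|\GL_\lambda|}\sum_{A\text{ recurrent}}t^{\del(A)}g(A).
\]
If $\lambda_L=1$, the same holds with $D$ restricted to rooted paths and $v$ restricted to $V_L$.
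\end{proposition}

\begin{proof}
Let $A\in C_D$ and put $\tau_i:=p_i+\epsilon_{\ell_i}$. Say that release $m(i,j)$ emits the vector $A_ju_i$ at time $\tau_i+j$, and that an extra release number $0$ emits $v$ at time $0$. These times increase weakly with the number of the release. If $f_i=m+1$, then $\tau_i$ is the first time of label $\ell_i$ that is not smaller than the time of release $m$; for equal labels this uses the definition of $\succ$.

So for $\tau$ of label $a$, the $u_i$ with $\ell_i=a$ and $\tau_i\leq\tau$ have the same span as the images under $\pi_a$ of the vectors emitted up to time $\tau$. Hence the spaces $\langle u_i:\tau_i\leq\tau\rangle$ satisfy the inclusions of Definition~\ref{def:conf}. Conversely, \eqref{eq:cell} gives $u_i\in\mathcal F_{\tau_i}$ by induction on $i$. Therefore $\mathcal F_\tau=\langle u_i:\tau_i\leq\tau\rangle$, so $A$ is recurrent and $\del(A)=\pmaj(D)$.

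It remains to show that, for each recurrent $A$, there are exactly $q^{\sum\binom{\lambda_a}2}$ pairs of a path $D$ and a basis with $u_i\in V_{\ell_i}$ for which~\eqref{eq:cell} holds. We build such a pair column by column. Suppose that the columns up to $m$ and their vectors are known. If $m>0$ and all known rows have already made $k$ releases, then $W_m$ is a graded subspace that contains $v$ and is stable under every $A_j$. By recurrence $W_m=V$, and we stop. Otherwise the known rows determine release $m$, and hence the vector $w$ that it emits. Then~\eqref{eq:cell} holds for this release exactly when the labels of column $m+1$ are the $a$ with $\pi_aw\notin W_m$, and the new vector of label $a$ lies in $\pi_aw+(W_m\cap V_a)$.

If row $i$ is placed in column $m+1$, then the first $m$ releases were made by at most $i-1$ rows, so $f_i\leq k(i-1)+1$. Thus we always obtain a labelled Dyck path. The $s$-th vector of each label can be chosen in $q^{s-1}$ ways, which gives the stated number. Finally, when $\lambda_L=1$, the path is rooted exactly when $v\in V_L$.
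\end{proof}

\section{$\Psi_D$ is an average over $C_D$}\label{sec:average}

For a nilpotent $n\times n$ matrix $\theta$ over $\F$, let $Q_\theta$ be the symmetric function whose coefficient of $x^\nu$ is the number of $\theta$-stable flags with successive quotients of dimensions $\nu_1,\nu_2,\dots$. Set $Q_\theta:=0$ if $\theta$ is not nilpotent. It is classical (cf.~\cite[Section~2]{Mel}) that for nilpotent $\theta$ we have $Q_\theta=\Ht_\mu[X;q,0]$, where $\mu_i=\dim\ker\theta^i/\ker\theta^{i-1}$. By~\eqref{eq:pairings},
\begin{equation}\label{eq:Q}
\langle Q_\theta,e_n\rangle=q^{\binom n2}\mathbf 1_{\theta=0},\qquad
\langle Q_\theta,\mathsf p_n\rangle=\prod_{0<j<\dim\ker\theta}(1-q^j).
\end{equation}
Fix a nontrivial additive character $\psi$ of $\F$, and for an $n\times n$ matrix $y$ set
\[
\Phi(y):=q^{-\binom n2}\sum_\theta\psi(\tr\theta y)\,Q_\theta .
\]
This function is invariant under conjugation and under nonzero scaling of $y$, and $\langle\Phi(y),e_n\rangle=1$.

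\begin{lemma}\label{lem:Phi}
\begin{enumerate}[label=(\alph*)]
\item The average of $\Phi$ over the block upper triangular matrices with given diagonal blocks $y',y''$ is $\Phi(y')\Phi(y'')$.
\item The average of $\Phi$ over the companion matrices of size $a$ is $e_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only block upper triangular $\theta$ survive the average. Fix their diagonal blocks $\theta',\theta''$, of sizes $n',n''$, and stable flags for these of types $\nu',\nu''$. The flags inducing this pair form one orbit of the block unitriangular group, of size $q^{\sum_{i<j}\nu''_i\nu'_j}$. The direct sum flag is stable for $q^{\sum_{i\geq j}\nu''_i\nu'_j}$ choices of the upper block of $\theta$. So the sum of $Q_\theta$ over the upper block is $q^{n'n''}Q_{\theta'}Q_{\theta''}$, which proves (a).

(b) Conjugating a uniform companion matrix by a uniform upper unitriangular matrix gives a uniform matrix with $1$'s on the subdiagonal and $0$'s below it. So the average equals $q^{-\binom a2}\sum\psi(\sum_i\theta_{i,i+1})Q_\theta$, summed over strictly upper triangular $\theta$. The character here is invariant under the unitriangular group. The orbits of this group on flags are represented by coordinate flags, which are indexed by words $b_1\cdots b_a$. Such a flag is $\theta$-stable when $\theta_{ij}=0$ for all $i<j$ with $b_i>b_j$. Hence its character sum vanishes unless $b_1>\dots>b_a$. In that case only $\theta=0$ contributes, and the orbit has size $q^{\binom a2}$.
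\end{proof}

\begin{proposition}\label{prop:average}
For every $D\in\LDyck_{n,kn}$ we have $\Psi_D=q^{\area(D)}\,\E_{C_D}[\Phi(A_{k-1})]$.
\end{proposition}

\begin{proof}
We reveal $A_{k-1}$ one column at a time. A \emph{state} consists of spaces $U\subseteq W$, a linear map $y:U\to W$, and a complete flag in $W/U$. Let $u\in W$ lift the first line of the flag, let $w\in W$ be uniformly random, and let $u^+$ be a new vector. We use four random operations.
\begin{itemize}
\item $\sI_j$ adjoins $u^+$ to $W$, in position $j$ of a basis adapted to the flag.
\item $\sC$ sets $yu:=w$ and adds $u$ to $U$.
\item $\sX_j$ sets $yu:=u^++w$, adds $u$ to $U$, and adjoins $u^+$ in position $j$ of the remaining flag.
\item $\sT_j$ replaces the $j$-dimensional space of the flag by one of the $q$ other possibilities, uniformly.
\end{itemize}
The law of the resulting isomorphism class does not depend on the choice of $u$.

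The word of $D$, applied to the zero state, produces the conjugacy class of $A_{k-1}$ for a uniform $A\in C_D$. Indeed, take $W=W_m$, let $U$ be spanned by the rows that have finished, and take the flag from the release order. In case iii) of Definition~\ref{def:psi}, replacing the last vector of $J$ by $\sigma_{m+1}$ does not change the flag, and this vector plays the role of $u^+$.

We identify a state with the function that sends each sequence of operations ending with $U=W$ to the expected value of $\Phi(y)$. The operations act on such functions, linearly over symmetric functions. For a queue $b$, let $[b]$ be the state with a basis of chains $z_{l,1}\mapsto\dots\mapsto z_{l,b_l}$ under $y$, where $U$ is spanned by all but the last vectors of the chains, and these last vectors, in order, give the flag.

\smallskip
\emph{Claim: on the states $[b]$ the operations act as in Definition~\ref{def:steps}, where each test leads to an exchange with probability $1-1/q$, and an output $c$ contributes a factor $e_c$.}
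\smallskip

The claim gives each history the probability $q^{-\test(h)}(q-1)^{\exch(h)}$, so it proves the proposition. It is clear for $\sI_j$. On a queue of length $r$ it is also clear for $\sX_r$, because $u^++w$ can replace $u^+$ in the last position.

Consider $\sT_j$. Let the chains in positions $j,j+1$ have lengths $b,c$ and last vectors $z,z'$. The new $j$-th vector of the flag is $z'+\gamma z$, with $\gamma\in\F$ uniform. If $b\geq c$, add to the second chain $\gamma$ times the last $c$ vectors of the first; the lengths become $(c,b)$. If $b<c$ and $\gamma=0$, they also become $(c,b)$. If $b<c$ and $\gamma\neq0$, add to the first chain $\gamma^{-1}$ times the last $b$ vectors of the second; the lengths remain $(b,c)$. So $\sT_j$ moves a carrier $c$ forward past $b$, according to the rule for a meeting. Both $\sX_j$ and $\sT_j\cdots\sT_{r-1}\sX_r$ put in position $j$ the vector $yu$ plus a uniform combination of the vectors behind it. Hence they are equal, and the claim holds for $\sX_j$.

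For $\sC[a,b_1,\dots,b_{r-1}]$ we use induction on the sum of the entries. If $r=1$, we obtain a uniform companion matrix on a space $W_0$. Every later column has a uniform and independent component in $W_0$, so Lemma~\ref{lem:Phi} gives $\sC[a]=e_a[\,]$.

If $r>1$ and $b_{r-1}=1$, we distinguish whether the coefficient of the last chain in $w$ vanishes:
\[
\sC[a,b_1,\dots,b_{r-2},1]=\tfrac1q\,\sI_{r-1}\sC[a,b_1,\dots,b_{r-2}]+\big(1-\tfrac1q\big)[b_1,\dots,b_{r-2},a+1].
\]
These are the two outcomes of the test of the carrier $a$ against $\beta_{r-1}=0$. In the second one the carrier is $0$ and makes no more tests.

If $r>1$ and $b_{r-1}>1$, we use the identity $\sC\sX_r=\sX_{r-1}\sC\sT_1$. To see it, let $u,u'$ lift the first two vectors of the flag. The left side sets $yu=u^++w$ and $yu'=\gamma\,yu+w'$, with $\gamma\in\F$ and $w,w'\in W$ uniform. Equivalently $y(u'-\gamma u)=w'$ and $yu=u^++w$, which is the right side. Therefore
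\[
\sC[a,b_1,\dots,b_{r-1}]=\sX_{r-1}\,\sC\,\sT_1[b_{r-1}-1,a,b_1,\dots,b_{r-2}].
\]
Here $\sT_1$ is the first meeting of the first sweep. By induction $\sC$ performs the remaining meetings, on the cyclically rotated list. Finally $\sX_{r-1}$ undoes the rotation and restores the unit moved to $\rho_{r-1}$. This proves the claim.
\end{proof}

\section{The Fourier transform of the recurrent configurations}\label{sec:fourier}

Fix distinct $\zeta_1,\dots,\zeta_k\in\F$. To a configuration we attach the matrices $y_1,\dots,y_k$ determined by
\begin{equation}\label{eq:y}
A_j=\sum_{r=1}^k\zeta_r^{\,j}\,y_r\qquad(0\leq j<k).
\end{equation}
We treat two cases together. In the \emph{plain case} $D$ runs over all paths of content $\lambda$, and $\chi_\tau:=\mathbf 1_{\tau<1}$. In the \emph{rooted case} $\lambda_L=1$, the path $D$ runs over the rooted paths of content $\lambda$, and $\chi_\tau:=\mathbf 1_{\tau=\epsilon_L}$. Our goal is to compute
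\[
R:=\sum_Dq^{\area(D)}t^{\pmaj(D)}\,\E_{C_D}\Big[\prod_{r=1}^k\Phi(y_r)[Y_r]\Big].
\]

We repeatedly use the fact that the sum of $(-1)^{\dim K}q^{\binom{\dim K}2}$ over the subspaces $K$ of a nonzero space vanishes. A pair $(y,b)\in\End(G)\times\Hom(\F^m,G)$ is \emph{controllable} if no proper $y$-stable subspace of $G$ contains $\im b$.

\begin{lemma}\label{lem:control}
Let $d=\dim G$, let $\theta\in\End(G)$ be nilpotent, and let $\beta\in\Hom(G,\F^m)$. Then
\[
\sum_{(y,b)\text{ controllable}}\psi(\tr\theta y+\tr\beta b)
=(-1)^dq^{\binom{d+1}2}\sum_{K\subseteq\ker\theta\cap\ker\beta}(-1)^{\dim K}q^{\binom{\dim K}2+m\dim K}.
\]
\end{lemma}

\begin{proof}
Write the left side as $(-1)^dq^{\binom{d+1}2}g(G)$. The sum over all pairs $(y,b)$ is $q^{d^2+dm}\mathbf 1_{\theta=0,\beta=0}$. Split it according to the smallest $y$-stable subspace $U$ containing $\im b$, of codimension $r$. A controllable pair on $U$ has $q^{dr}$ extensions to $G$, and their contributions cancel unless $\im\theta\subseteq U$. In that case $\tr\theta y=\tr(\theta|_U\,y|_U)$. Since $dr+\binom{d-r+1}2=\binom{d+1}2+\binom r2$, we get
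\[
\sum_{U\supseteq\im\theta}(-1)^rq^{\binom r2}g(U)=(-1)^dq^{\binom d2+md}\,\mathbf 1_{\theta=0,\beta=0}.
\]
This determines $g$ by induction on $d$, so it suffices to check it for the sum over $K$ in the statement. For fixed $K$, the sum over $U\supseteq K+\im\theta$ vanishes unless $K+\im\theta=G$. Then $\im\theta=\im\theta^2$, so $\theta=0$, $K=G$ and $\beta=0$, as required.
\end{proof}

Given a type $d$, fix a decomposition $V=\bigoplus_\tau G_\tau$ with $\dim G_\tau=d_\tau$ and $G_\tau\subseteq V_a$ for $\tau$ of label $a$. Let $\mathfrak e$ be the space of matrix polynomials $\theta(z)$ whose block $G_\tau\to G_s$ has degree at most $\lfloor\tau-s\rfloor$ for all $s,\tau$. These are block triangular, with constant diagonal blocks.

For $K=\bigoplus K_\tau$ with $K_\tau\subseteq G_\tau$ of dimension $\kappa_\tau$, and for $\zeta\in\F$, let $\mathfrak e(K,\zeta):=\{\theta\in\mathfrak e:\theta(\zeta)K=0\}$. Let $\mathfrak e(K,\infty)$ consist of the $\theta\in\mathfrak e$ such that the coefficient of $z^{\lfloor\tau-s\rfloor}$ in each block $G_\tau\to G_s$ kills $K_\tau$. Set
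\begin{gather*}
c(d,K):=t^{|d|}\prod_\tau\frac{q^{d_\tau^2}}{|\GL(G_\tau)|}\,(-1)^{\kappa_\tau}q^{\binom{\kappa_\tau}2+\kappa_\tau(\chi_\tau-d_\tau)},\\
\mathcal S(\zeta):=(-1)^n\sum_{d,K}c(d,K)\;\E_{\theta\in\mathfrak e(K,\zeta)}\Big[\prod_{r=1}^kQ_{\theta(\zeta_r)}[Y_r]\Big].
\end{gather*}

\begin{proposition}\label{prop:fourier}
In both cases $R=\mathcal S(\infty)$, as power series in $t$.
\end{proposition}

\begin{proof}
The group $\GL_\lambda$ is transitive on the graded filtrations of type $d$, with stabilizer of order $q^{\sum\binom{\lambda_a}2-\sum\binom{d_\tau}2}\prod|\GL(G_\tau)|$. Let $Z_d$ be the set of configurations with $\mathcal F_\tau=\bigoplus_{s\leq\tau}G_s$, and with $v\in V_L$ in the rooted case. Expand each $\Phi(y_r)$ as a sum over matrices $\theta_r$, and write $\theta_r=\xi(\zeta_r)$ with $\xi=\sum_{j<k}\xi_jz^j$. By~\eqref{eq:y} we have $\sum_r\tr\theta_ry_r=\sum_j\tr\xi_jA_j$. So Proposition~\ref{prop:cells} gives
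\[
R=\sum_dt^{|d|}\prod_\tau\frac{q^{\binom{d_\tau}2}}{|\GL(G_\tau)|}\cdot q^{-kn^2}\sum_\xi\prod_rQ_{\xi(\zeta_r)}[Y_r]\sum_{A\in Z_d}\psi\Big(\sum_j\tr\xi_jA_j\Big).
\]

By Definition~\ref{def:conf}, the set $Z_d$ has the following description. The block $G_s\to G_\tau$ of $A_j$ is zero if $j<\lfloor\tau-s\rfloor$ and is arbitrary if $j>\lfloor\tau-s\rfloor$. Call it \emph{active} if $j=\lfloor\tau-s\rfloor$. The component of $v$ in $G_\tau$ is zero if $\chi_\tau=0$, and we call it active otherwise. For each $\tau$, the block $G_\tau\to G_\tau$ of $A_0$ forms a controllable pair with the other active data in $G_\tau$. Those data amount to a map from a space of dimension $m_\tau:=\chi_\tau+\sum_{\tau-k<s<\tau}d_s$.

Summing over the arbitrary blocks forces $\xi$ to lie in $\mathfrak e_{<k}:=\{\xi\in\mathfrak e:\deg\xi<k\}$, and turns $q^{-kn^2}\sum_\xi$ into the average over this space. Only $\xi$ with nilpotent diagonal blocks contribute, so Lemma~\ref{lem:control} evaluates the sum over the active data as
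\[
(-1)^nq^{\sum\binom{d_\tau+1}2}\sum_K\mathbf 1_{\xi\in\mathfrak e(K,\infty)}\prod_\tau(-1)^{\kappa_\tau}q^{\binom{\kappa_\tau}2+m_\tau\kappa_\tau}.
\]
A uniform $\xi\in\mathfrak e_{<k}$ lies in $\mathfrak e(K,\infty)$ with probability $\prod_\tau q^{-\kappa_\tau(m_\tau-\chi_\tau+d_\tau)}$. Collecting the factors gives the formula for $\mathcal S(\infty)$, with the average taken over $\mathfrak e_{<k}\cap\mathfrak e(K,\infty)$.

In a basis adapted to the $K_\tau\subseteq G_\tau$, the space $\mathfrak e(K,\infty)$ is defined by one degree bound on each entry. Lowering a bound that exceeds $k-1$ to $k-1$ does not change the joint law of the values at $\zeta_1,\dots,\zeta_k$. So we may average over all of $\mathfrak e(K,\infty)$.
\end{proof}

\section{Counting vector bundles}\label{sec:bundles}

Write $E\leq0$ if the vector bundle $E$ on $\mathbb P^1_\F$ is a sum of line bundles of nonpositive degrees, or equivalently if $H^0(E(-1))=0$. A nonzero section of such a bundle vanishes nowhere. For a function $g$ set
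\[
\int g:=\sum_{(E,\theta)}\frac{t^{-\deg E}}{|\Aut(E,\theta)|}\,g(E,\theta),
\]
summed over isomorphism classes of bundles $E\leq0$ of rank $n$ with a nilpotent endomorphism $\theta$. The following is the genus zero case of Mellit's count of parabolic bundles.

\begin{theorem}[{\cite[Section~5]{Mel}}]\label{thm:Mellit}
For distinct points $s_1,\dots,s_m\in\mathbb P^1(\F)$,
\[
\int\prod_{i=1}^mQ_{\theta(s_i)}[X_i]=(-1)^n\sum_{\mu\vdash n}\frac1{w_\mu}\prod_{i=1}^m\Ht_\mu[X_i].
\]
\end{theorem}

The next lemma accounts for the vector $v$, which plays the role of the sink.

\begin{lemma}\label{lem:section}
Let $\zeta\in\mathbb P^1(\F)$, and let $g$ be a product of functions $Q_{\theta(s_i)}[X_i]$ with $s_i\neq\zeta$. For a composition $\alpha$ of $n-1$, let $N$ be the number of $\theta(\zeta)$-stable flags of type $(1,\alpha)$ in the fibre $E_\zeta$. Let $N^\circ$ be the number of those whose line is spanned by the value of a global section. Then $\int N^\circ g=(1-t)\int Ng$.
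\end{lemma}

\begin{proof}
Given such a flag, with line $\ell$, define $E'\supset E$ by letting $E'(-\zeta)$ be the sheaf of sections of $E$ whose value at $\zeta$ lies in $\ell$. The preimages in $E$ of the spaces of the flag form a chain of $\theta$-stable sheaves between $E'(-\zeta)$ and $E'$, that is, a stable flag of type $(\alpha,1)$ in $E'_\zeta$. On arbitrary bundles this construction is invertible. It preserves automorphism groups and $g$, and it raises the degree by $1$.

We have $E'\leq0$ exactly when no nonzero section of $E$ has its value at $\zeta$ in $\ell$. This means that $E\leq0$ and that the flag is not counted by $N^\circ$. Since $Q_\theta$ is symmetric, there are as many stable flags of type $(\alpha,1)$ as of type $(1,\alpha)$. Hence $\int(N-N^\circ)g=t\int Ng$.
\end{proof}

\begin{proposition}\label{prop:bundles}
Let $\zeta\in\F\setminus\{\zeta_1,\dots,\zeta_k\}$. In the plain case,
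\[
\mathcal S(\zeta)=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu}{w_\mu}\langle\Ht_\mu,h_\lambda\rangle\prod_{r=1}^k\Ht_\mu[Y_r],
\]
and if $\lambda=(n)$ this also holds for $\zeta=\infty$. In the rooted case the formula holds without the factor $B_\mu$.
\end{proposition}

\begin{proof}
Let $F$ run over the $\theta(\infty)$-stable flags of type $(\lambda_L,\dots,\lambda_1)$ in $E_\infty$. Let $S:=H^0(E)$ in the plain case. In the rooted case, let $S$ be the space of sections whose value at $\infty$ lies in the line of $F$. Evaluation embeds $S$ into $E_\zeta$. We compute in two ways
\[
I:=(-1)^n\int\sum_F\ \sum_{K\subseteq\ker\theta(\zeta)}(-1)^{\dim K}q^{\binom{\dim K}2}\,|K\cap S|\ \prod_rQ_{\theta(\zeta_r)}[Y_r].
\]

First fix $s\in S$ and sum over the $K$ containing it. There are none unless $\theta s=0$. The sum is $0$ for $s=0$. For $s\neq0$ it is $-\langle Q_{\theta(\zeta)},\mathsf p_n\rangle$, by the $q$-binomial theorem and~\eqref{eq:Q}. The number of nonzero $s\in S$ with $\theta s=0$ is $q-1$ times the number of lines they span. In the plain case these lines are counted by $N^\circ$, for flags consisting of one line at a further point of $\F$; such a point exists because $q\geq k+2$. In the rooted case their number, summed over $F$, is $N^\circ$ at $\infty$. Since $-(q-1)(1-t)=M$, Lemma~\ref{lem:section}, Theorem~\ref{thm:Mellit} and~\eqref{eq:pairings} show that $I$ is the asserted sum over $\mu$. When $\lambda=(n)$ the flag $F$ is trivial, so in the plain case the point $\infty$ is free to be used as $\zeta$.

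Now sum over $(E,F)$ first. By Grothendieck's splitting theorem and the Bruhat decomposition, these pairs are classified by the types $d$. Namely $E=\bigoplus_\tau\mathcal O(-\lfloor\tau\rfloor)\otimes G_\tau$, and $F$ orders the summands by the fractional part of $\tau$. We have $-\deg E=|d|$ and $S=\bigoplus_{\chi_\tau=1}G_\tau$. The algebra of endomorphisms preserving $F$ is $\mathfrak e$, so
\[
\frac1{|\Aut(E,F)|}\sum_{\theta\in\mathfrak e}=\prod_\tau\frac{q^{d_\tau^2}}{|\GL(G_\tau)|}\ \E_{\theta\in\mathfrak e}.
\]
Nilpotency is enforced by the factor $Q_{\theta(\zeta_1)}$.

The automorphisms with identity diagonal blocks preserve $S$, and act on $E_\zeta$ as the full block unitriangular group. Each orbit of this group on subspaces contains exactly one $K=\bigoplus K_\tau$, and has size $q^{\sum_{s<\tau}\kappa_\tau(d_s-\kappa_s)}$. For this $K$ we have
\[
\binom{\dim K}2=\sum_\tau\binom{\kappa_\tau}2+\sum_{s<\tau}\kappa_s\kappa_\tau,\qquad |K\cap S|=q^{\sum\chi_\tau\kappa_\tau},
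\]
and $\theta(\zeta)K=0$ holds with probability $q^{-\sum_{s\leq\tau}\kappa_\tau d_s}$. These factors multiply to $c(d,K)$, so $I=\mathcal S(\zeta)$.
\end{proof}

\section{Applications to symmetric functions}\label{sec:appl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\zeta\in\F\setminus\{\zeta_1,\dots,\zeta_k\}$, and pair $R$, $\mathcal S(\infty)$ and $\mathcal S(\zeta)$ with $e_n$ in each of the alphabets $Y_1,\dots,Y_{k-1}$.

By~\eqref{eq:Q}, the function averaged in $\mathcal S$ now depends only on $\theta(\zeta_k)$ and on whether $\theta$ vanishes at $\zeta_1,\dots,\zeta_{k-1}$. In an adapted basis, multiply the columns that belong to $K$ by $(z-\zeta)/(\zeta_k-\zeta)$. This is a bijection $\mathfrak e(K,\infty)\to\mathfrak e(K,\zeta)$ that preserves these data. So the pairings of $\mathcal S(\infty)$ and $\mathcal S(\zeta)$ agree. In the plain case, Propositions~\ref{prop:fourier} and~\ref{prop:bundles} then give
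\[
\sum_{D}q^{\area(D)}t^{\pmaj(D)}\,\E_{C_D}[\Phi(y_k)]=\sum_{\mu\vdash n}\frac{MB_\mu\Pi_\mu T_\mu^{k-1}}{w_\mu}\langle\Ht_\mu,h_\lambda\rangle\Ht_\mu .
\]
The right side is the coefficient of $x^\lambda$ in $\nabla^{k-1}\nabla_*e_n$. In the rooted case, with $\lambda=(\alpha,1)$, the factor $B_\mu$ is absent and we get $\nabla^{k-1}\Theta_{e_\alpha}e_1$.

Write $\prod_{r<k}(z-\zeta_r)=\sum_jc_jz^j$. By~\eqref{eq:y}, the matrix $y_k$ is a nonzero multiple of $A_{k-1}+\sum_{j<k-1}c_jA_j$. For $j<k-1$ we have $A_ju_i\in W_{m(i,k-1)}$, so on $C_D$ this sum has the same law as $A_{k-1}$. By Proposition~\ref{prop:average}, the left side above is $\sum_Dt^{\pmaj(D)}\Psi_D$.

Both $\pmaj(D)$ and $\Psi_D$ depend on the labels only through $\succ$, so compositions $\lambda$ account for all monomials in $X$. The identities hold for infinitely many $q$, hence as identities of rational functions.
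\end{proof}

\begin{remark}
We have $\langle\Psi_D,e_n\rangle=q^{\area(D)}$. So pairing Theorem~\ref{thm:main} with $e_n[Y]$ gives back the $(\area,\pmaj)$ formula for $\nabla^ke_n$ of~\cite{DS}, without using the rational shuffle theorem. At $q=1$ only the history without exchanges survives, and each $\Psi_D$ is a single $e_\eta$.
\end{remark}

\begin{corollary}\label{cor:epos}
Let $k\geq1$, and let $F$ be a product of ribbon Schur functions, for instance $e_\mu h_\nu$ or a hook Schur function. After the substitution $q=1+u$, the $e$-coefficients of $\nabla^{k-1}\Xi F$ lie in $\N[u,t]$. The same holds for $\nabla^{k-1}\Theta_{e_\alpha}e_1$.
\end{corollary}

\begin{proof}
The last assertion follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:tests}.

For the first, relabel the rows of $D$ by $1,\dots,n$, increasingly for $\succ$. This gives a path $P$ with the same $\pmaj$ and the same $\Psi$. The sum of $x^D$ over the paths giving a fixed $P$ is the fundamental quasisymmetric function $L_{n,S(P)}$, where $S(P)$ is the set of labels $i$ that lie in an earlier row than $i+1$. By~\cite{Ges}, the coefficient of $L_{n,S}$ in a symmetric function is its scalar product with the ribbon Schur function $r_S$. Hence
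\[
\nabla^{k-1}\Xi\,(\omega r_S)=\sum_{P:\,S(P)=S}t^{\pmaj(P)}\Psi_P .
\]
The involution $\omega$ permutes ribbon Schur functions, and a product of them is a sum of them. We conclude by Proposition~\ref{prop:tests}.
\end{proof}

We end with the higher powers of $\nabla_*$. Say that a matrix $y$ \emph{lowers} a flag $F$ if $yF_i\subseteq F_{i-1}$ for all $i$.

\begin{theorem}\label{thm:powers}
Let $q\geq k+2$ be a prime power, let $y_1,\dots,y_k$ be as in~\eqref{eq:y}, and let $\nu^1,\dots,\nu^k$ be partitions of $n$. For $D\in\LDyck_{n,kn}$ with all labels equal to $1$, let $N_D$ be the number of tuples $(A,F^1,\dots,F^k)$, where $A\in C_D$ and $F^r$ is a flag of type $\nu^r$ lowered by $y_r$. Then
\[
\big\langle\nabla_*^{k-1}e_n,\ h_{\nu^1}\otimes\dots\otimes h_{\nu^k}\big\rangle=q^{\sum_{r,i}\binom{\nu^r_i}2-k\binom n2}\sum_Dt^{\pmaj(D)}N_D .
\]
\end{theorem}

\begin{proof}
For $\lambda=(n)$, Propositions~\ref{prop:fourier} and~\ref{prop:bundles} give $\nabla_*^{k-1}e_n=R$. By~\eqref{eq:cell}, the cell $C_D$ is stable under adding arbitrary upper triangular matrices to the $A_j$, and hence to the $y_r$. So, when we expand the $\Phi(y_r)$ and average over $C_D$, only strictly upper triangular matrices $\theta_r$ contribute. We may therefore replace $\langle Q_\theta,h_\nu\rangle$ by the number of $\theta$-stable flags of type $\nu$, for nilpotent and non-nilpotent $\theta$ alike.

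The matrices preserving a given flag form a space of dimension $\binom{n+1}2+\sum_i\binom{\nu_i}2$. Its annihilator for the trace form consists of the matrices lowering the flag. So $\langle\Phi(y),h_\nu\rangle$ gets replaced by $q^{n+\sum_i\binom{\nu_i}2}$ times the number of flags of type $\nu$ lowered by $y$. Since $q^{\area(D)}/|C_D|=q^{-k\binom{n+1}2}$, the formula follows.
\end{proof}

\begin{thebibliography}{DILRV}

\bibitem[AS]{AS} P. Alexandersson and R. Sulzgruber, \emph{A combinatorial expansion of vertical-strip LLT polynomials in the basis of elementary symmetric functions}, Adv. Math. \textbf{400} (2022).

\bibitem[BHIR]{BHIR} F. Bergeron, J. Haglund, A. Iraci and M. Romero, \emph{The super nabla operator}, arXiv:2303.00560.

\bibitem[CM18]{CM18} E. Carlsson and A. Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[CM20]{CM20} E. Carlsson and A. Mellit, \emph{A combinatorial formula for the nabla operator}, arXiv:2012.07773.

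\bibitem[D]{D20} M. D'Adderio, \emph{$e$-positivity of vertical strip LLT polynomials}, J. Combin. Theory Ser. A \textbf{172} (2020).

\bibitem[DIIP]{DIIP} M. D'Adderio, G. Interdonato, A. Iraci and R. Pagaria, \emph{Leaving the Hall: explicit formulas for Negu\c{t} operators}, arXiv:2608.14836.

\bibitem[DILRV]{DILRV} M. D'Adderio, A. Iraci, Y. Le Borgne, M. Romero and A. Vanden Wyngaerd, \emph{Tiered trees and Theta operators}, Int. Math. Res. Not. (2023).

\bibitem[DS]{DS} M. D'Adderio and A. Sgubin, \emph{The Loehr--Remmel bijection in the $n\times kn$ grid and sandpiles}, arXiv:2608.15880.

\bibitem[GHQR]{GHQR} A. Garsia, J. Haglund, D. Qiu and M. Romero, \emph{$e$-positivity results and conjectures}, arXiv:1904.07912.

\bibitem[Ges]{Ges} I. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. \textbf{34} (1984).

\bibitem[Hag]{Hag} J. Haglund, \emph{The $q,t$-Catalan numbers and the space of diagonal harmonics}, University Lecture Series 41, Amer. Math. Soc., 2008.

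\bibitem[HT]{HT} J. Haglund and V. Tewari, \emph{Theta operators at $t=1$, Macdonald cumulants, and LLT positivity}, arXiv:2609.29957.

\bibitem[IR]{IR} A. Iraci and M. Romero, \emph{Delta and Theta operator expansions}, Forum Math. Sigma \textbf{12} (2024).

\bibitem[LR]{LR} N. Loehr and J. Remmel, \emph{Conjectured combinatorial models for the Hilbert series of generalized diagonal harmonics modules}, Electron. J. Combin. \textbf{11} (2004).

\bibitem[Mel]{Mel} A. Mellit, \emph{Poincar\'e polynomials of character varieties, Macdonald polynomials and affine Springer fibers}, Ann. of Math. \textbf{192} (2020).

\bibitem[Ram]{Ram} S. Ram, \emph{Subspace profiles over finite fields and $q$-Whittaker expansions of symmetric functions}, arXiv:2309.16607.

\bibitem[Rei]{Rei} M. Reineke, \emph{Cohomology of noncommutative Hilbert schemes}, Algebr. Represent. Theory \textbf{8} (2005).

\end{thebibliography}

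\end{document}
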